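# The discrete power function on arbitrary parallelogram lattices: embeddedness and asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agafonov proved that the discrete power function $Z^\gamma$, $0<\gamma<2$, is embedded on every rhombic lattice, where it defines a circle pattern. We prove an embedding theorem for parallelogram lattices, where there is in general no circle pattern. It contains his theorem. In particular, on lattices with angle $\alpha$, the map $Z^\gamma$ is embedded for every aspect ratio if and only if $\alpha\max(\gamma,2-\gamma)\le\pi$. We also prove Agafonov's asymptotic conjecture for all angles, all aspect ratios and any number of lattice directions, with an explicit second term. The leading term was known for the square lattice, by a theorem of Bobenko and Its.

## 1. Introduction

Fix $0<\gamma<2$ and $t=\kappa e^{i\alpha}$, with $\kappa>0$ and $0<\alpha<\pi$. The *discrete power function* $Z^\gamma_t$ on the lattice $\{n+mt:n,m\ge0\}$ is the solution $f:\mathbb Z_+^2\to\mathbb C$ of

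$$
\frac{(f_{n,m}-f_{n+1,m})(f_{n+1,m+1}-f_{n,m+1})}{(f_{n+1,m}-f_{n+1,m+1})(f_{n,m+1}-f_{n,m})}=t^{-2},\tag{1}
$$

$$
\gamma f_{n,m}=2n\frac{(f_{n+1,m}-f_{n,m})(f_{n,m}-f_{n-1,m})}{f_{n+1,m}-f_{n-1,m}}+2m\frac{(f_{n,m+1}-f_{n,m})(f_{n,m}-f_{n,m-1})}{f_{n,m+1}-f_{n,m-1}},\tag{2}
$$

$$
f_{0,0}=0,\qquad f_{1,0}=1,\qquad f_{0,1}=t^\gamma=\kappa^\gamma e^{i\gamma\alpha}.\tag{3}
$$

The map is *embedded* if the quadrilaterals $(f_{n,m},f_{n+1,m},f_{n+1,m+1},f_{n,m+1})$ are simple polygons with pairwise disjoint interiors. A vertex is *even* or *odd* according to the parity of $n+m$.

### Known results

**Embeddedness.** For $t=i$, Agafonov and Bobenko [4] proved that the map is an immersion, and Agafonov [1] proved that it is embedded. The main theorem of [2] gives embeddedness for $\kappa=1$ and every $\alpha$. Quasicrystallic versions were developed by Bobenko, Mercat and Suris [7] and by Bücking [9], who proved rigidity theorems. Ando, Hay, Kajiwara and Masuda [5] found determinant formulas for general $t$. They also proved immersion for $t=i$ and complex exponents with $\operatorname{Re}\gamma=1$.

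All these geometric results concern circle patterns and have $\kappa=1$. The case $\kappa\ne1$ is proposed in [2, §6], with a picture but no theorem, and I know of no embedding result for it. (The initial value printed there has modulus $|t|$. We use $t^\gamma$, as in [5].)

**Asymptotics.** Agafonov [2, §2] conjectured that $f_{n,m}\sim\text{const}\cdot(n+me^{i\alpha})^\gamma$ for $\kappa=1$. For $t=i$ he proved this along diagonals [3]. Bobenko and Its [6] proved it for $t=i$ in all directions, with the exact constant and relative error $O((n+m)^{-2})$, by Riemann–Hilbert analysis. A formal expansion of the associated discrete Painlevé solution on the diagonal, again for $t=i$, appears in [8].

### New results

Put

$$
\delta=2\,|\gamma-1|\,\arctan\Big(\frac{|\kappa-1|}{\kappa+1}\tan\frac\alpha2\Big).
$$

Note that $\delta\le|\gamma-1|\alpha<\alpha$.

**Theorem 1.** Let $0<\gamma<2$, $0<\alpha<\pi$ and $\kappa>0$.

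**(a)** The map $Z^\gamma_t$ is well defined: no denominator in (1) or (2) vanishes. At every odd vertex, the angle of each adjacent quadrilateral differs by at most $\delta$ from the corresponding lattice angle, $\alpha$ or $\pi-\alpha$.

**(b)** If $\delta\le\pi-\alpha$, then $Z^\gamma_t$ is embedded. Moreover, it extends to a piecewise affine homeomorphism of $[0,\infty)^2$ onto the closed sector $\{0\le\arg\le\gamma\alpha\}$.

**(c)** For given $\gamma$ and $\alpha$, the map $Z^\gamma_t$ is embedded for all $\kappa>0$ if and only if

$$
\alpha\max(\gamma,2-\gamma)\le\pi .
$$

If this inequality fails, the map is not embedded whenever $|\log\kappa|$ is sufficiently large.

For $\kappa=1$ we have $\delta=0$, so (b) contains the main theorem of [2]. For every $\gamma$ and $\alpha$ it extends that theorem to an explicit interval of aspect ratios. By (c), all $\gamma$ and all $\kappa$ are allowed when $\alpha\le\pi/2$. This covers every rectangular lattice.

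**Theorem 2.** Let $\gamma,\alpha,\kappa$ be as above, whether or not the map is embedded. Put $c_\gamma=\Gamma(1-\frac\gamma2)/\Gamma(1+\frac\gamma2)$ and $N=n+m$. Let $\nu=\gamma/2$ for odd $N$ and $\nu=1-\gamma/2$ for even $N$. As $N\to\infty$, uniformly in the direction,

$$
f_{n,m}=c_\gamma\Big(\frac{n+mt}2\Big)^{\gamma}\left[1+\frac{\gamma(1-\gamma^2)}{24}\,\frac{n+mt^3}{(n+mt)^3}+\frac{\gamma(1-4\nu^2)}{8(n+mt)(n+m/t)}+O(N^{-3})\right].
$$

This proves the conjecture of [2], and it refines [6] even for $t=i$. Theorem 6 below gives the same expansion for any number of lattice directions.

### Method

We realise $f_{n,m}$ as a coefficient in a linear interpolation problem. Poisson's formula turns the monodromy of this problem into a contraction, which yields both solvability and asymptotics. To control the angles, we regard them as harmonic functions of $\log t$. On the degenerate lattices $\alpha=\pi$ they are bounded by a sum-of-squares identity, and the maximum principle then bounds them for all $t$.

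The interpolation problem is related to the orthogonal polynomials of [6], the determinants of [5], and the Padé method for Painlevé equations [13]. The recursion (6) below is the known Lax pair of (1) [12], and $w$ is the known Hirota variable [7]. Our derivation of (2) is a scalar form of the isomonodromy argument in [4]. No result from these papers is used in the proofs.

## 2. An interpolation formula

Put $a=\gamma/2\in(0,1)$ and $\rho=\cos\pi a$, so that $|\rho|<1$. Let $H$ be the open right half-plane, and let $\bar H$ be its closure with $0$ removed. Let $\Sigma=\{|\arg x|\le\pi\}$, a closed sector on the Riemann surface of the logarithm. For a function $G$ on $\Sigma$, put

$$
\mathcal AG(x)=\tfrac12\big(G(e^{i\pi}x)+G(e^{-i\pi}x)\big)\quad(x>0),\qquad \|G\|=\sup_{x>0}|G(x)|.
$$

**Lemma 3.** Let $D$ be bounded and holomorphic on $\Sigma$. Suppose that $\mathcal AD=\rho(ED+S)$ on $(0,\infty)$, where $\|E\|\le1$. Then $\|D\|\le\|S\|/(1-|\rho|)$.

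*Proof.* Poisson's formula for the strip $|\operatorname{Im}\log x|\le\pi$ gives

$$
D(x)=\int_{-\infty}^\infty \mathcal AD(e^\tau x)\,\frac{d\tau}{2\pi\cosh(\tau/2)}\qquad(x>0).
$$

The kernel has integral 1, so $\|D\|\le|\rho|(\|D\|+\|S\|)$. ∎

Define exponents $e_0<e_1<e_2<\cdots$ by

$$
e_{2j}=2j-a,\qquad e_{2j+1}=2j+a.
$$

Every linear combination $p$ of the functions $x^{e_k}$ satisfies $\mathcal Ap=\rho p$. Suppose that $p$ vanishes at $1/\theta_1,\dots,1/\theta_N$, with multiplicity, where $\theta_j\in\bar H$. Put

$$
G(x)=\frac{p(x)}{\prod_j(1-\theta_jx)},\qquad E(x)=\prod_j\frac{1-\theta_jx}{1+\theta_jx}.\tag{4}
$$

Then $G$ is holomorphic on $\Sigma$, and

$$
\mathcal AG=\rho EG,\qquad\|E\|\le1.\tag{5}
$$

**Lemma 4.** A nonzero combination of $N$ consecutive powers $x^{e_k},\dots,x^{e_{k+N-1}}$ has at most $N-1$ zeros in $\bar H$, counted with multiplicity.

*Proof.* Multiply by $x^{1-k}$, and replace $a$ by $1-a$ if $k$ is even. This reduces the claim to $k=1$. If there are $N$ zeros, form $G$ as in (4). It is $O(|x|^a)$ at $0$ and $O(|x|^{e_N-N})$ at infinity, where $e_N-N\in\{-a,a-1\}$. So $G$ is bounded on $\Sigma$. Lemma 3 with $S=0$ gives $G=0$. ∎

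Let $\Theta=\{\theta_1,\dots,\theta_N\}$ be a multiset in $\bar H$. By Lemma 4 there are unique functions

$$
p_\Theta\in x^{e_0}+\operatorname{span}(x^{e_1},\dots,x^{e_N}),\qquad q_\Theta\in x^{e_1}+\operatorname{span}(x^{e_2},\dots,x^{e_{N+1}})
$$

that vanish at the points $1/\theta_j$, with multiplicity. By the same lemma, these are all their zeros in $\bar H$, and the multiplicities are exact.

Written with divided differences, the interpolation conditions form a nonsingular linear system. Hence the coefficients are holomorphic in the $\theta_j$ and jointly continuous in $(a,\Theta)$, including where nodes coincide.

Put $\Pi_\Theta=\prod_j(-\theta_j)$. Define $F(\Theta)$ and $w(\Theta)$ by:

- the coefficient of $x^{a}$ in $p_\Theta$ is $-F(\Theta)$;
- the coefficient of $x^{e_N}$ in $p_\Theta$ is $\Pi_\Theta\,w(\Theta)$.

Thus $F(\emptyset)=0$ and $F(\{\theta\})=\theta^\gamma$. For $a=\frac12$ we have $p_\Theta=x^{-1/2}\prod_j(1-\theta_jx)$, so $w\equiv1$. We write $\Theta\pm\theta$ for $\Theta$ with one copy of $\theta$ added or removed.

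**Proposition 5.**

**(i)** The function $w$ never vanishes, and
$$F(\Theta+\theta)-F(\Theta)=\theta\,w(\Theta)\,w(\Theta+\theta)=(p_\Theta/q_\Theta)(1/\theta).$$

**(ii)** Suppose that $\Theta\subset H$ has distinct elements $\theta_i$ with multiplicities $n_i\ge1$. Put $u_i^+=F(\Theta+\theta_i)-F(\Theta)$ and $u_i^-=F(\Theta)-F(\Theta-\theta_i)$. Then $u_i^++u_i^-\ne0$ and
$$\gamma F(\Theta)=\sum_i2n_i\frac{u_i^+u_i^-}{u_i^++u_i^-}.$$

**(iii)** We have $w(\bar\Theta)=\overline{w(\Theta)}$, and $w(\Theta)>0$ if $\Theta\subset(0,\infty)$. If $N$ is even, then $w(\Theta^{-1})=w(\Theta)$, where $\Theta^{-1}=\{1/\theta_j\}$.

*Proof.* (i) The singularities of $p_\Theta/q_\Theta$ in $\bar H$ are removable, and $u=(p_\Theta/q_\Theta)(1/\theta)$ is nonzero. We claim that

$$
\begin{pmatrix}p_{\Theta+\theta}\\ q_{\Theta+\theta}\end{pmatrix}=\begin{pmatrix}1&-u\\-\theta^2x^2/u&1\end{pmatrix}\begin{pmatrix}p_\Theta\\ q_\Theta\end{pmatrix}.\tag{6}
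$$

Indeed, both entries on the right have the required exponents, lowest terms and zeros. The coefficient of $x^a$ in the first row gives $F(\Theta+\theta)-F(\Theta)=u$.

Let $\Pi_\Theta w^*(\Theta)$ be the coefficient of $x^{e_{N+1}}$ in $q_\Theta$. The top coefficients in (6) give

$$
\theta\,w(\Theta+\theta)=u\,w^*(\Theta),\qquad u\,w^*(\Theta+\theta)=\theta\,w(\Theta).
$$

By induction $ww^*=1$, and (i) follows.

(ii) Write $p=p_\Theta=p^0+p^1$, with $p^0\in x^{-a}\mathbb C[x^2]$ and $p^1\in x^a\mathbb C[x^2]$. Split $q=q_\Theta$ in the same way. Recursion (6) holds for each part separately. Taking determinants gives

$$
\Delta:=p^0q-q^0p=p^0q^1-q^0p^1=\prod_i(1-\theta_i^2x^2)^{n_i}.
$$

The function $W=x\big(p^0p'-(p^0)'p\big)$ is an even polynomial in $x$. Its degree is at most $e_N+e_{N-1}=2N-2$, and $W(0)=-\gamma F(\Theta)$.

Apply (6) to the step from $\Theta-\theta_i$ to $\Theta$. At $x_i=1/\theta_i$ the rows of the matrix are proportional, so $q^0(x_i)=-p^0(x_i)/u_i^-$. Both $\Delta$ and $p$ vanish to exact order $n_i$ at $x_i$. Therefore

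$$
0\ne(\Delta/p)(x_i)=p^0(x_i)\,\big(1/u_i^++1/u_i^-\big).
$$

Since $(1-\theta_i^2x^2)\,xp'/p\to-2n_i$ as $x\to x_i$, we also have $(1-\theta_i^2x^2)W/p\to-2n_ip^0(x_i)$. The rational function $W/\Delta$ of $x^2$ vanishes at infinity, so its partial fraction expansion is

$$
\frac W\Delta=-\sum_i\frac{2n_i}{1/u_i^++1/u_i^-}\cdot\frac1{1-\theta_i^2x^2}.
$$

Setting $x=0$ proves (ii).

(iii) Conjugation symmetry follows from uniqueness. For positive $\Theta$, the number $w(\Theta)$ is real, nonzero, continuous in $a$, and equal to 1 at $a=\frac12$. Hence it is positive.

For even $N$ we have $N-e_k=e_{N+1-k}$. Uniqueness then gives
$$x^Np_\Theta(1/x)=\Pi_\Theta\, w(\Theta)\,q_{\Theta^{-1}}(x).$$
Comparing top coefficients gives $1=w(\Theta)w^*(\Theta^{-1})$. ∎

Now write $t=e^s$, with $s=\sigma+i\alpha$. Let $\Theta_{n,m}(s)$ consist of $n$ copies of $e^{-s/2}$ and $m$ copies of $e^{s/2}$. Both numbers lie in $H$ when $|\alpha|<\pi$. Then

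$$
f_{n,m}=e^{\gamma s/2}F(\Theta_{n,m}(s))\tag{7}
$$

satisfies (3). It satisfies (1) by Proposition 5(i) and (2) by Proposition 5(ii), with nonzero denominators. Equation (2) determines the solution recursively on the axes, and (1) determines it elsewhere. So (7) is $Z^\gamma_t$. This proves the first assertion of Theorem 1(a).

With $d$ distinct labels, the same construction solves the cross-ratio system and its constraint on $\mathbb Z_+^d$. For labels of modulus one it gives the quasicrystallic power function of [7].

## 3. Asymptotics

**Theorem 6.** Let $\mathcal K\subset H$ be compact. For $\Theta=\{\theta_1,\dots,\theta_N\}\subset\mathcal K$, put

$$
z=\sum\theta_j,\qquad z_3=\sum\theta_j^3,\qquad z_*=\sum\theta_j^{-1}.
$$

With $\nu$ as in Theorem 2, and uniformly in $\Theta$,

$$
F(\Theta)=c_\gamma\Big(\frac z2\Big)^\gamma\left[1+\frac{\gamma(1-\gamma^2)}{24}\frac{z_3}{z^3}+\frac{\gamma(1-4\nu^2)}{8zz_*}+O(N^{-3})\right].
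$$

Theorem 2 follows at once from this and (7).

*Proof.* Constants depend only on $\gamma$ and $\mathcal K$, and $c>0$ may decrease from line to line. The real parts and moduli of $z$ and $z_*$ are comparable to $N$. We abbreviate $\int_0^\infty\phi(x)\,dx/x$ to $\int\phi$, and put $\|\phi\|_1=\int|\phi|$. Let $G$ and $E$ be given by (4) with $p=p_\Theta$, and write $F=F(\Theta)$.

**Step 1: two model solutions.** For $0<\mu<1$ put $M_\mu(\zeta)=\sqrt{2\zeta/\pi}\,e^\zeta K_\mu(\zeta)$, where $K_\mu$ is the modified Bessel function. We use three standard facts [10, §§10.27, 10.34, 10.40]:

$$
\begin{aligned}
&K_\mu(e^{i\pi}\zeta)+K_\mu(e^{-i\pi}\zeta)=2\cos(\pi\mu)K_\mu(\zeta),\\
&2K_\mu(\zeta)=\Gamma(\mu)(\zeta/2)^{-\mu}+\Gamma(-\mu)(\zeta/2)^{\mu}+O(|\zeta|^{2-\mu})&&(\zeta\to0),\\
&M_\mu(\zeta)=1+O(1/|\zeta|)&&(\zeta\to\infty).
\end{aligned}
$$

The two estimates are uniform for $|\arg\zeta|\le\frac{3\pi}2-\varepsilon$. Define

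$$
C=\frac{\sqrt\pi}{\Gamma(a)}\Big(\frac z2\Big)^{a-1/2},\qquad L=Cx^{-1/2},\qquad F_0=c_\gamma\Big(\frac z2\Big)^\gamma,
$$

$$
G_0=L\,M_a(zx),\quad E_0=e^{-2zx},\qquad G_\infty=L\,M_\nu(z_*/x),\quad E_\infty=(-1)^Ne^{-2z_*/x}.
$$

Since $-\cos\pi\nu=(-1)^N\rho$, we have

$$
\mathcal AL=0,\qquad\mathcal AG_0=\rho E_0G_0,\qquad\mathcal AG_\infty=\rho E_\infty G_\infty.\tag{8}
$$

Both $G$ and $G_0$ decay like a power at infinity in $\Sigma$. As $x\to0$ in $\Sigma$, with $\Theta$ fixed,

$$
G=e^{zx}\big(x^{-a}-Fx^a+O(|x|^{2-a})\big),\qquad G_0=e^{zx}\big(x^{-a}-F_0x^a+O(|x|^{2-a})\big).\tag{9}
$$

**Step 2: an exact formula.** Put $S=(E-E_0)G_0$. For $x\in\bar H$ let

$$
V(x)=G(ix)G_0(-ix)-G(-ix)G_0(ix),
$$

where $\pm i=e^{\pm i\pi/2}$. This function decays at infinity. By (9), it tends to $V(0)=-2i\sin(\pi a)(F-F_0)$ at $0$. By (5) and (8),

$$
V(ix)-V(-ix)=2\rho\,S(x)G(x)\qquad(x>0).
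$$

Cauchy's theorem for $V\,dx/x$ on half-annuli in $\bar H$ gives $-i\pi V(0)=2\rho\int SG$. That is,

$$
F-F_0=-\frac{\cot\pi a}{\pi}\int SG.\tag{10}
$$

**Step 3: estimates of explicit functions.** Put

$$
S_0=-\tfrac23z_3x^3E_0G_0,\qquad S_\infty=E_\infty L,\qquad D_\infty=G_\infty-L.
$$

The Bessel estimates give $D_\infty=O\big(N^{a-1}\min(1,|x/N|^{1/2})\big)$ on $\Sigma$. For $\theta\in\mathcal K\cup\mathcal K^{-1}$ and $0<x\le1$,

$$
\Big|\frac{1-\theta x}{1+\theta x}\Big|\le e^{-cx},\qquad\frac{1-\theta x}{1+\theta x}=e^{-2\theta x}\big(1-\tfrac23\theta^3x^3+O(x^5)\big).
$$

Telescoping the difference of the products once, and then a second time, gives

$$
\begin{aligned}
E-E_0&=O(Nx^3e^{-cNx}),\\
E-E_0&=-\tfrac23z_3x^3E_0+O\big((Nx^5+N^2x^6)e^{-cNx}\big).
\end{aligned}
$$

For $x\ge1$, the first argument applied to $1/x$ and $1/\theta_j$ gives $E-E_\infty=O(Nx^{-3}e^{-cN/x})$.

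On $0<x\le1$ put $y=Nx$. Then

$$
E=O(e^{-cy}),\qquad G_0=O\big(N^ay^{-a}(1+y)\big),\qquad D_\infty=O(N^{a-2}y^{1/2}),
$$
$$
S=O(N^{a-2}y^{3-a}e^{-cy}),\qquad S-S_0=O(N^{a-4}y^{5-a}e^{-cy}).
$$

On $x\ge1$ put $y=N/x$. Then

$$
E_\infty=O(e^{-cy}),\qquad E-E_\infty=O(N^{-2}e^{-cy}),\qquad L=O(N^{a-1}y^{1/2}),
$$
$$
G_0=L\,(1+O(N^{-1})),\qquad S-S_\infty=O(N^{a-2}y^{1/2}e^{-cy}).
$$

Finally, $E_\infty=O(e^{-cN/x})$ on $(0,1]$ and $E_0=O(e^{-cNx})$ on $[1,\infty)$. Terms containing these factors on these intervals are exponentially small in $N$, in both norms.

In both ranges $|dx/x|=|dy/y|$. The bounds above therefore imply

$$
\|S\|_1+\|D_\infty\|=O(N^{a-1}),\tag{11}
$$

$$
\|S-S_\infty\|+\|S-S_\infty\|_1+\|(E-E_\infty)D_\infty\|=O(N^{a-2}),\tag{12}
$$

$$
\int SG_0=\int S_0G_0+\int S_\infty L+O(N^{2a-3}).\tag{13}
$$

**Step 4: the contraction.** The function $D=G-G_0-D_\infty$ is bounded on $\Sigma$, by Step 1 and the bound on $D_\infty$. By (5) and (8),

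$$
\mathcal AD=\rho\big(ED+(E-E_\infty)D_\infty+S-S_\infty\big).
$$

Lemma 3 and (12) give $\|D\|=O(N^{a-2})$. Insert $G=G_0+D_\infty+D$ into $\int SG$ and use (11)–(13). We obtain

$$
\int SG=\int S_0G_0+\int S_\infty G_\infty+O(N^{2a-3}).\tag{14}
$$

**Step 5: evaluation.** Put $g(\mu)=\Gamma(\frac32+\mu)\Gamma(\frac32-\mu)$, so that $g(\mu)\cos\pi\mu=\frac\pi4(1-4\mu^2)$. The classical integrals [11, 6.576.4 and 6.621.3] give

$$
\int_0^\infty\zeta e^{-2\zeta}M_\mu(\zeta)^2\,d\zeta=\frac{g(\mu)}4,\qquad\int_0^\infty e^{-2\zeta}M_\mu(\zeta)\,d\zeta=\frac{g(\mu)}2.
$$

Rotating the ray of integration within $H$, we find

$$
\int S_0G_0=-\frac{C^2z_3\,g(a)}{6z^2},\qquad\int S_\infty G_\infty=\frac{(-1)^NC^2g(\nu)}{2z_*}.
$$

The reflection formula gives $C^2=\gamma\sin(\pi a)F_0/z$. Substituting into (14) and (10) yields

$$
F-F_0=F_0\left[\frac{\gamma(1-\gamma^2)}{24}\frac{z_3}{z^3}+\frac{\gamma(1-4\nu^2)}{8zz_*}\right]+O(N^{2a-3}).
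$$

Since $|F_0|$ is comparable to $N^{2a}$, the theorem follows. ∎

## 4. The angle estimate

The functions $w_{n,m}(s)=w(\Theta_{n,m}(s))$ are holomorphic and nonzero on the *closed* strip $|\operatorname{Im}s|\le\pi$. Let $\arg w_{n,m}$ be the branch that is continuous in $(a,s)$ and zero for $a=\frac12$. Arguments of quotients are defined as differences of these branches. We write $\operatorname{Arg}$ for the principal value.

Fix $(n,m)$ and put $N=n+m$,

$$
X=\frac{w_{n,m+1}}{w_{n+1,m}},\qquad Y=\frac{w_{n+1,m+1}}{w_{n,m}}.
$$

Write $f,f_1,f_{12},f_2$ for $f_{n,m},f_{n+1,m},f_{n+1,m+1},f_{n,m+1}$. By Proposition 5(i),

$$
(f_1-f):(f_2-f):(f_{12}-f_1):(f_{12}-f_2)=1:tX:tY:XY.
$$

The quadrilateral closes, so

$$
1+tY=tX+XY.\tag{15}
$$

Measure each angle counterclockwise, from the edge leading to the next vertex to the edge leading to the previous one. Modulo $2\pi$, the angles at $f,f_1,f_{12},f_2$ are

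$$
\alpha+\arg X,\qquad\pi-\alpha-\arg Y,\qquad\alpha-\arg X,\qquad\pi-\alpha+\arg Y.\tag{16}
$$

**Lemma 7.** If $\operatorname{Im}s=\pi$, then $|\operatorname{Arg}Y|\le|\operatorname{Arg}X|\le\pi|\gamma-1|$.

*Proof.* Let $\Theta=\Theta_{n,m}(s)$, and let $r$ be either $p_\Theta$ or $q_\Theta$. The function $\tau\mapsto r(e^{s/2+\tau})$ vanishes to exact order $n$ at $0$ and to exact order $m$ at $-s$. Let

$$
\varphi(\tau)=\sum_{k\in I}b_ke^{e_k\tau}
$$

be its scalar multiple with $\varphi^{(n)}(0)=1$. Here $I=\{0,\dots,N\}$ for $p_\Theta$, and $I=\{1,\dots,N+1\}$ for $q_\Theta$. Put $h(r)=\varphi^{(m)}(-s)\ne0$. Proposition 5(i) and l'Hôpital's rule give

$$
tX=\frac{(p_\Theta/q_\Theta)(e^{-s/2})}{(p_\Theta/q_\Theta)(e^{s/2})}=\frac{h(p_\Theta)}{h(q_\Theta)}.\tag{17}
$$

Let $d_k=\prod_{j\in I\setminus\{k\}}(e_k-e_j)$. By Lagrange interpolation, if $Q$ is a polynomial of degree at most $N$, then $\sum_kQ(e_k)/d_k$ is its coefficient of degree $N$.

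Let $P$ be the polynomial of degree $l\le N$ with $P(e_k)=b_kd_k$. Then
$$\varphi^{(j)}(0)=\sum_kP(e_k)e_k^j/d_k.$$
This vanishes for $j<N-l$ and equals the leading coefficient of $P$ for $j=N-l$. Hence $P$ is monic of degree $N-n=m$.

The polynomial $\bar P$ with conjugate coefficients is also monic of degree $m$. Since $\varphi^{(j)}(-s)=0$ for $j<m$, and the $e_k$ are real,

$$
h(r)=\big(\bar P(d/d\tau)\varphi\big)(-s)=\sum_{k\in I}\frac{|P(e_k)|^2\,e^{-se_k}}{d_k}.\tag{18}
$$

The sign of $d_k$ is $(-1)^{\max I-k}$. Moreover, $(-1)^ke^{-i\pi e_k}$ equals $e^{i\pi a}$ for even $k$ and $e^{i\pi(1-a)}$ for odd $k$. So $(-1)^{\max I}h(r)$ lies in the convex cone spanned by these two numbers. This cone has opening $\pi|\gamma-1|<\pi$.

The two values of $\max I$ differ by one, and $t=-\kappa$ with $\kappa=e^\sigma$. By (17), $\kappa X$ is therefore a quotient of two nonzero elements of the cone. This proves the bound for $X$.

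By (15), $Y=(1+\kappa X)/(\kappa+X)$. The principal arguments of the numerator and the denominator both lie between $0$ and $\operatorname{Arg}X$. This proves the bound for $Y$. ∎

Let $R=Y$ if $N$ is even, and $R=X$ if $N$ is odd. Thus $R$ is the quotient of the values of $w$ at the two *even* vertices of the quadrilateral. By (16), the angles at its two *odd* vertices differ from the lattice angles by $\pm\arg R$.

**Proposition 8.** For $0<\alpha<\pi$ we have $|\arg R|\le\delta$. The inequality is strict if $\delta>0$.

*Proof.* Proposition 5(iii) shows that $\arg R(-s)=\arg R(s)$ and $\arg R(\bar s)=-\arg R(s)$. (The branches agree by continuity from $a=\frac12$.) So $\arg R$ vanishes on the real and imaginary axes, and it suffices to work in the half-strip

$$
\Omega=\{\sigma>0,\ 0<\alpha<\pi\}.
$$

On the top side of $\Omega$, Lemma 7 shows that $R$ avoids the negative real axis for every $a\in(0,1)$. By continuity from $a=\frac12$, we have $\arg R=\operatorname{Arg}R$ there. Hence $|\arg R|\le\pi|\gamma-1|$ on the top side.

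Next we check that $\arg R$ is bounded on $\Omega$. For $s\ne0$, write the interpolation conditions using the derivation $x\,d/dx$. The entries of the resulting linear system are $e_k^je^{\pm se_k/2}$. By Cramer's rule, $R$ is a quotient of finite linear combinations of exponentials $e^{\mu s}$ with $\mu$ real. So $R=Be^{\mu s}(1+o(1))$ as $\sigma\to+\infty$, uniformly in $\alpha$, for some $B\ne0$ and some real $\mu$. This gives boundedness.

The function

$$
\omega(s)=2\operatorname{Arg}\cosh\frac s2=2\arctan\Big(\tanh\frac\sigma2\,\tan\frac\alpha2\Big)
$$

is bounded and harmonic in $\Omega$. Its boundary values are $\pi$ on the top side and $0$ on the other two sides. The maximum principle for bounded harmonic functions allows the two exceptional boundary points $i\pi$ and $\infty$. It gives

$$
|\gamma-1|\,\omega\pm\arg R\ge0\quad\text{in }\Omega.
$$

If $\gamma\ne1$, neither of these two functions vanishes identically, because $\arg R$ is continuous at $i\pi$ and $\omega$ is not. So both are strictly positive. Finally, $\tanh(\sigma/2)=(\kappa-1)/(\kappa+1)$, so $|\gamma-1|\,\omega=\delta$. ∎

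This completes the proof of Theorem 1(a).

## 5. Embeddedness and sharpness

### Proof of Theorem 1(b)

Suppose that $\delta\le\pi-\alpha$. Since also $\delta<\alpha$, Proposition 8 gives $|\arg R|<\min(\alpha,\pi-\alpha)$ for every quadrilateral. So all angles at odd vertices lie in $(0,\pi)$.

Cut each unit square of $[0,\infty)^2$ along the diagonal joining its even vertices. Extend $f$ affinely to each triangle, and call the extension $\hat f$. Each triangle has one odd vertex, so its image is nondegenerate and positively oriented.

It follows that $\hat f$ is an open map on the open quadrant. Indeed, it is a local homeomorphism away from the vertices. Around an interior vertex it winds monotonically a positive number of times.

By Theorem 2,

$$
\hat f(\xi,\eta)=c_\gamma\Big(\frac{\xi+\eta t}2\Big)^\gamma(1+o(1))\qquad(\xi+\eta\to\infty).\tag{19}
$$

In particular, $\hat f$ is proper.

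Let $F_n=F(\{1,\dots,1\})$, with $n$ entries. This sequence increases strictly from $0$, by Proposition 5(i) and (iii). Uniqueness of interpolation gives
$$p_{\{\theta,\dots,\theta\}}(x)=\theta^ap_{\{1,\dots,1\}}(\theta x).$$
Hence $f_{n,0}=F_n$ and $f_{0,m}=t^\gamma F_m$. So $\hat f$ maps the boundary of the quadrant bijectively onto the boundary of the open sector $\Lambda=\{0<\arg<\gamma\alpha\}$. Note that $\gamma\alpha<2\pi$.

Call a point $y\in\mathbb C$ *generic* if it is not on the image of any edge of the triangulation. Generic points are dense. All triangles are positively oriented, so the number of preimages of a generic $y$ in $[0,k]^2$ equals the winding number of $\hat f(\partial[0,k]^2)$ about $y$.

This curve consists of a segment of each boundary ray of $\Lambda$ and an outer arc. By (19), the outer arc tends to infinity with $k$, and for large $k$ its total change of argument is $\gamma\alpha$. For large $k$, the winding number is therefore 1 if $y\in\Lambda$ and 0 otherwise. Thus each generic point of $\Lambda$ has exactly one preimage, and other generic points have none.

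By openness, the open quadrant is mapped into $\Lambda$. It is mapped injectively, since two interior points with the same image would produce an open set of points with two preimages. By properness, the image of the closed quadrant is closed, so it equals $\bar\Lambda$.

Thus $\hat f$ is a proper continuous bijection onto $\bar\Lambda$, hence a homeomorphism. In particular, $f$ is embedded. ∎

### Proof of Theorem 1(c)

The inequality $\alpha\max(\gamma,2-\gamma)\le\pi$ is equivalent to $|\gamma-1|\alpha\le\pi-\alpha$. If it holds, then $\delta\le\pi-\alpha$ for every $\kappa$, and (b) applies.

Now suppose that $|\gamma-1|\alpha>\pi-\alpha$. Consider the quadrilateral with $n=m=0$. Here $X=t^{\gamma-1}$, and (15) gives

$$
Y=t^{\gamma-1}\,\frac{1-t^{-\gamma}}{1-t^{\gamma-2}}.
$$

Put $\beta=\arg Y$. For $\kappa>1$, the numerator and denominator of the fraction have positive real part, and both tend to 1 as $\kappa\to\infty$. So $\beta\to(\gamma-1)\alpha$. Replacing $\kappa$ by $1/\kappa$ changes the sign of $\beta$, by the symmetries used in Proposition 8. Hence, for all sufficiently large $|\log\kappa|$,

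$$
\pi-\alpha<|\beta|<\alpha.
$$

By (16), the four angles are, modulo $2\pi$,

$$
\gamma\alpha,\qquad\pi-\alpha-\beta,\qquad(2-\gamma)\alpha,\qquad\pi-\alpha+\beta.
$$

These numbers sum to $2\pi$. One of them lies in $(-\pi,0)$ and the other three lie in $(0,2\pi)$. So their representatives in $(0,2\pi)$ sum to $4\pi$. For a simple quadrilateral this sum is $2\pi$ or $6\pi$, according to its orientation. The first quadrilateral is therefore not simple, and the map is not embedded. ∎

### A remaining question

When $\alpha\max(\gamma,2-\gamma)>\pi$, we have not determined the exact set of aspect ratios for which the map is embedded. It is embedded when $\delta\le\pi-\alpha$, and it is not embedded when $|\beta|>\pi-\alpha$. Is it embedded whenever its first quadrilateral is simple?
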